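\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Modal logics of models of arithmetic:\\ a dichotomy between $\mathsf{S4}$ and $\mathsf{S5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cl}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Sfour}{\mathsf{S4}}
\newcommand{\Sfive}{\mathsf{S5}}
\newcommand{\LA}{\mathcal{L}_A}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\ValM}{\mathsf{Val}^{\Box}}
\newcommand{\ValQ}{\mathsf{Val}^{\mathrm{Q}}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\SSy}{\mathrm{SSy}}
\newcommand{\lv}{\mathrm{lv}}
\newcommand{\tp}{\mathrm{tp}}
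\newcommand{\Cone}{\mathcal{C}}

\begin{document}

\maketitle

\begin{abstract}
Let $\Box$ range over the end extensions, or over all extensions, of a model of Peano Arithmetic.
Hamkins showed that the modal principles valid for sentences at such a model lie between $\Sfour$ and $\Sfive$, and left open what occurs in between.
We prove that the only logics that occur are $\Sfour$ and $\Sfive$.
In particular, no model has exactly $\mathsf{S4.2}$ or $\mathsf{S4.3}$.
The proof uses a switching construction resembling one that Kogure and Kurahashi use for provability predicates, and it also applies to top extensions of countable models of set theory.
We further show that infinitely many intermediate sets of validities occur, none closed under substitution, and we determine the largest.
If quantification into modal contexts is allowed, then $\mathsf{S4.2}$ does occur for arbitrary extensions of countable models.
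\end{abstract}

\section{Introduction}

This paper concerns the modal principles that govern the extensions of a model of arithmetic.
Fix a consistent primitive recursively axiomatized theory $T \supseteq \PA$ in the language $\LA$ of arithmetic.
In a model $M$ of $T$, read $\Box\varphi$ as saying that $\varphi$ holds in every end extension of $M$ satisfying $T$.
One may also use arbitrary extensions.
These are the basic systems of Hamkins' \emph{arithmetic potentialism} \cite{Ham}.
They are closely tied to consistency statements, since $\Diamond\varphi$ holds in $M$ exactly when $M$ regards $\varphi$ as consistent with each standard finite part of $T$.

Hamkins proved that the principles valid for formulas with parameters are those of $\Sfour$, at every model.
For sentences, the answer depends on the model.
It lies between $\Sfour$ and $\Sfive$, and both bounds are attained.
This leaves the problem of which intermediate logics are attained.
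The natural test cases are $\mathsf{S4.2}$ and $\mathsf{S4.3}$, which express that the possible developments of the model converge, or are linearly ordered.

We have two aims.
The first is to settle this problem: no intermediate logic is attained.
More precisely, if one formula not provable in $\Sfour$ is valid at $M$ together with its substitution instances, then all of $\Sfive$ is valid at $M$ (Section \ref{Dich}).
The same holds for top extensions of countable models of $\ZFC$ (Section \ref{Sets}).
The second aim is to find the limits of this dichotomy.
The set of principles valid for arithmetical sentences need not be closed under substitution.
We show that it takes infinitely many intermediate values, and we identify the largest one (Section \ref{Inter}).
For sentences of quantified modal arithmetic and countable models, the dichotomy survives for end extensions, whereas arbitrary extensions realize exactly $\mathsf{S4.2}$ (Section \ref{Quant}).

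Our method shares the idea of selecting a world by self-reference with Kogure and Kurahashi's version \cite{KK} of Solovay's construction \cite{Sol}.
Their construction runs one procedure until a single $\Sigma_1$ event takes place.
At that moment a world of a finite countermodel is selected, by means of refutations found so far, and a second procedure follows the countermodel.
In \cite{KK}, the event is equivalent to the inconsistency of $T$.
At a given model this event may already have happened.
We instead let an \emph{arbitrary prescribed} $\Sigma_1$ sentence cause the switch, and we design the first procedure to keep every world of the countermodel available until then.
As a result, one $\Sigma_1$ sentence that is false but possible suffices to refute every non-theorem of $\Sfour$.

\section{Summary of previous works}\label{Summary}

This section fixes the notation, recalls the known results, and states our goal.

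\subsection{Extensions, interpretations, and validities}

Until Section \ref{Sets}, a \emph{model} is a model of $T$.
We consider two systems.
In the first, $N$ is \emph{accessible} from $M$ if $N$ is an end extension of $M$.
In the second, $N$ is accessible from $M$ if $M$ is a substructure of $N$.
Both relations are reflexive and transitive, and our statements apply to both unless we say otherwise.
Let $\Cone(M)$ be the class of models accessible from $M$.
One may bound the size of all models by any infinite cardinal without affecting the proofs.

The \emph{modal sentences} are built from $\LA$-sentences by Boolean connectives and $\Box$, where $M \models \Box\chi$ means that $N \models \chi$ for all $N \in \Cone(M)$.
An \emph{interpretation} $f$ assigns modal sentences to propositional variables, and commutes with the connectives and $\Box$.
It is \emph{arithmetical} if every $f(p)$ is an $\LA$-sentence.
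For propositional modal formulas $A$, put
\begin{align*}
\Val(M) &:= \{A \mid M \models f(A) \text{ for all arithmetical interpretations } f\},\\
\ValM(M) &:= \{A \mid M \models f(A) \text{ for all interpretations } f\}.
\end{align*}
Then $A \in \ValM(M)$ if and only if every substitution instance of $A$ is in $\Val(M)$.
So $\ValM(M)$ is the largest subset of $\Val(M)$ closed under substitution, and it contains $\Sfour$.
As usual, a \emph{logic} is required to be closed under substitution.

Let $\Sigma(M)$ be the set of $\Sigma_1$ sentences true in $M$.
We use the same notation for complete theories.
We call $M$ \emph{maximal} if every $\Sigma_1$ sentence consistent with $T + \Sigma(M)$ is true in $M$.
For nonstandard $M$, the \emph{standard system} $\SSy(M)$ is the family of subsets of $\omega$ coded in $M$.
It is closed under Turing reducibility, contains the $\Sigma_k$ theory of $M$ for each $k$, and is unchanged by end extensions.

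Let $T_j$ consist of a fixed finite axiomatization of $\mathsf{I}\Sigma_1$ and the axioms of $T$ with G\"odel number below $j$.
Let $\Rf(s,j,\varphi)$ express that some number $\leq s$ is a $T_j$-proof of $\neg\varphi$, and let $\Rf_j(\varphi)$ be the $\Sigma_1$ formula $\exists s\, \Rf(s,j,\varphi)$.
We use the following classical results (see \cite{HP,Kaye}).

\begin{fact}\label{basic}
\leavevmode
\begin{enumerate}
\item \textup{(Reflection)} For every $j \in \omega$ and $\LA$-formula $\varphi(x)$, $T$ proves $\forall x\,(\Rf_j(\varphi(\dot x)) \to \neg\varphi(x))$.
\item \textup{(MRDP theorem)} $\Sigma_1$ formulas with parameters are preserved from $M$ to every $N \in \Cone(M)$.
\item \textup{(Arithmetized completeness theorem and overspill)} Let $X$ be a set of $\LA$-sentences that is recursive or belongs to $\SSy(M)$.
Suppose $M \models \neg\Rf_j(\bigwedge X_0)$ for all $j \in \omega$ and all finite $X_0 \subseteq X$.
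Then $M$ has an end extension of the same size satisfying $T + X$.
The same holds for a single formula with a parameter from $M$ in place of $X$.
\end{enumerate}
\end{fact}

The first clause of the next proposition is the known characterization of possibility (cf.~\cite{Ham}).

\begin{prop}\label{poss}
Let $\varphi$ and $\psi$ be $\LA$-sentences.
\begin{enumerate}
\item $M \models \Diamond\varphi$ iff $T + \Sigma(M) + \varphi$ is consistent iff $M \models \neg\Rf_j(\varphi)$ for all $j \in \omega$.
\item If $X$ is recursive or in $\SSy(M)$, and $T + \Sigma(M) + X$ is consistent, then some end extension of $M$ satisfies $T + X$.
\item If $M \models \Box(\psi \to \Box\neg\varphi)$, then $M \models \Box(\psi \to \Rf_j(\varphi))$ for some $j \in \omega$.
\end{enumerate}
\end{prop}
\begin{proof}
In Clause 1, the three conditions imply one another cyclically by Fact \ref{basic}.2, \ref{basic}.1, and \ref{basic}.3.
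Clause 2 follows from Clause 1 and Fact \ref{basic}.3.
If the conclusion of Clause 3 fails, then $\{\psi\} \cup \{\neg\Rf_j(\varphi) \mid j \in \omega\}$ is consistent with $T + \Sigma(M)$, because $\Rf_j$ is monotone in $j$.
By Clauses 2 and 1, some end extension of $M$ then satisfies $\psi \land \Diamond\varphi$.
\end{proof}

\subsection{Known bounds and finite countermodels}

\begin{thm}[Hamkins \cite{Ham}]
Let $T = \PA$.
For every model $M$, we have $\Sfour \subseteq \Val(M) \subseteq \Sfive$.
Both bounds are attained, and $\Val(M) = \Sfive$ if and only if $M$ is maximal.
\end{thm}

Hamkins refutes non-theorems of $\Sfour$ by means of Woodin's universal algorithm \cite{Woodin,BE}.
In general his argument needs a parameter, namely the length of the sequence that the algorithm has produced in $M$.
Hamkins and Woodin \cite{HW} developed the corresponding theory for models of set theory.

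Upper bounds on validities are proved by labeling models with worlds of a Kripke model, as in \cite{HL,HLin}.
By a \emph{finite Kripke model} we mean a tuple $(W,\preceq,r,\Vdash)$, where $\preceq$ is a preorder on a finite set $W$ and $r \preceq w$ for all $w \in W$.
Its \emph{root cluster} is $R := \{w \mid w \preceq r\}$.
A \emph{final cluster} is a nonempty set $C$ such that $C = \{v \mid c \preceq v\}$ for all $c \in C$.
Every non-theorem of $\Sfour$ is false at the root of a finite Kripke model.
For $\mathsf{S4.2}$, the Kripke model can be taken to have only one final cluster, and for $\Sfive$, to be a single cluster \cite{CZ}.

A \emph{labeling} is a map $\ell : \Cone(M) \to W$ such that $\ell(M) = r$ and
\[
\{\ell(N') \mid N' \in \Cone(N)\} = \{v \mid \ell(N) \preceq v\} \quad \text{for all } N \in \Cone(M).
\]
An interpretation $f$ \emph{matches} $\ell$ if $N \models f(p) \iff \ell(N) \Vdash p$ for all $N \in \Cone(M)$ and all variables $p$.
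By induction, this equivalence then holds for all formulas.
In particular, $r \nVdash A$ implies $M \not\models f(A)$.

\subsection{The remaining problem and the goal of this paper}

The above results say nothing further about a non-maximal model in which the universal algorithm has already produced a sequence of nonstandard length.
Our goal is to treat all models.
Table \ref{Table} lists the outcome.

We recall that partial progress on the problem, including a model with intermediate validities, has been attributed to Shavrukov, who studied the related ordering of $\Sigma_1$ types in \cite{Sha}.
We have not seen a written account.
We claim no priority for the bare existence of such a model, or for the special case of the axiom $\Diamond\Box p \to \Box\Diamond p$.

\begin{table}[ht]
\centering
{\scriptsize
\begin{tabular}{|l|l|l|l|}
\hline
System & Sentences & Strictly between $\Sfour$ and $\Sfive$ & Reference\\
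\hline\hline
$T$, either system & modal & nothing & Cor.~\ref{dichotomy}\\
\hline
$T$, either system & arithmetical & no logic; infinitely many sets & Cor.~\ref{dichotomy}, \ref{spectrum}\\
\hline
$T$, countable, end extensions & quantified modal & nothing & Thm.~\ref{thmQ}.1\\
\hline
$T$, countable, all extensions & quantified modal & $\mathsf{S4.2}$ occurs & Thm.~\ref{thmQ}.2\\
\hline
$\ZFC$, countable, top extensions & modal & nothing & Thm.~\ref{thmZ}\\
\hline
\end{tabular}}
\caption{The validities that occur at a single model}\label{Table}
\end{table}

\section{The dichotomy between $\Sfour$ and $\Sfive$}\label{Dich}

We begin with the switching construction.
Its presentation as two procedures follows \cite{KK}.
Since the Kripke models of $\Sfour$ have clusters, we also attach decreasing levels to the moves.
This device comes from the arithmetical completeness proofs for interpretability logic \cite{Ber,Jap}, and it also drives the universal algorithm.

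\begin{thm}\label{switch}
Let $\sigma$ be a $\Sigma_1$ sentence and $(W,\preceq)$ be a nonempty finite preorder.
There are $\LA$-sentences $\lambda_w$, for $w \in W$, such that the following hold for every model $N$:
\begin{enumerate}
\item If $N \models \sigma$, then exactly one $\lambda_w$ is true in $N$. Otherwise, none is.
\item If $N \models \lambda_w$, then $N \models \Diamond\lambda_v$ if and only if $w \preceq v$.
\item If $N \models \neg\sigma \land \Diamond\sigma$, then $N \models \Diamond\lambda_v$ for all $v \in W$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume $W \subseteq \omega$, and write $\sigma$ as $\exists x\,\sigma_0(x)$ with $\sigma_0 \in \Delta_0$.
We define primitive recursive functions $h$ and $\lv$, with values in $W$ and $\omega \cup \{\infty\}$.
By the formalized recursion theorem, the definition may refer to the sentences
\[
\lambda_w :\equiv \sigma \land \exists t\,\forall s \geq t\ (h(s) = w).
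\]
Let $h(0)$ be any element of $W$, and let $\lv(0) = \infty$.
A \emph{candidate} at stage $s$ is a pair $(j,v)$ such that $j \leq s$, $j < \lv(s)$, $v \in W$, and $\Rf(s,j,\lambda_v)$.

\paragraph{Procedure 1.}
This is used at stage $s$ if no $x \leq s$ satisfies $\sigma_0(x)$.
Every candidate is \emph{eligible}.

\paragraph{Procedure 2.}
This is used at all other stages.
A candidate $(j,v)$ is eligible if and only if $h(s) \preceq v$.

\medskip

In both procedures, if there is an eligible pair, we take the least one $(j,v)$ and put $h(s+1) = v$ and $\lv(s+1) = j$.
We call this a \emph{move} to $v$ of level $j$.
Otherwise both values are kept.

Each move lowers $\lv$.
So $\PA$ proves that the moves eventually stop, and Clause 1 follows.

\begin{cl}\label{nonst}
If $N \models \Diamond\sigma$, then no move in $N$ has a standard level.
\end{cl}
\begin{proof}
Take $N' \in \Cone(N)$ satisfying $\sigma$.
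A move of standard level in $N$ is also a move in $N'$, by Fact \ref{basic}.2.
The last move in $N'$, say to $v$, then has a standard level $j$.
Hence $N' \models \lambda_v \land \Rf_j(\lambda_v)$, which contradicts reflection.
\end{proof}

\begin{cl}\label{reach}
Suppose that $N \models \neg\sigma \land \Diamond\sigma$, or that $N \models \lambda_w$ and $w \preceq v$.
Then $N \models \Diamond\lambda_v$.
\end{cl}
\begin{proof}
Otherwise $N \models \Rf_j(\lambda_v)$ for some standard $j$.
In both cases $N \models \Diamond\sigma$.
So, by Claim \ref{nonst}, $(j,v)$ is a candidate at all sufficiently large stages $s$ of $N$.
In the first case it is eligible because Procedure 1 is in use.
In the second case it is eligible because $h(s) = w$.
Thus the moves never stop in $N$, a contradiction.
\end{proof}

It remains to prove the `only if' part of Clause 2.
Let $N \models \lambda_w$, and let $N' \in \Cone(N)$ satisfy $\lambda_v$.
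Choose $t \in N$ above a witness of $\sigma$ with $h(t) = w$.
In $N'$, we still have $h(t) = w$, and Procedure 2 is used from stage $t$ on.
By induction in $N'$, $w \preceq h(s)$ for all $s \geq t$.
Hence $w \preceq v$.
\end{proof}

Apply the theorem to $\sigma \equiv (0=0)$ and the total relation on a nonempty finite set $C$.
We obtain sentences $\delta_c$, for $c \in C$, such that every model satisfies exactly one of them and has end extensions satisfying each of them.
Such a family is called a \emph{dial} on $C$ \cite{HLin}.
By permuting the indices, we can prescribe which $\delta_c$ holds in one given model.

\begin{defn}
A finite Kripke model is \emph{anchored} if there are a final cluster $C$ and a map $e : C \to R$ such that $r \in e(C)$, and $c$ and $e(c)$ satisfy the same variables for every $c \in C$.
Let $\Lambda$ be the set of formulas true at the root of every anchored Kripke model.
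\end{defn}

We have $\Sfour \subsetneq \Lambda \subsetneq \Sfive$.
Indeed, $p \to \Diamond\Box\Diamond p$ is in $\Lambda \setminus \Sfour$, and every single cluster is anchored.
The axiom $\Diamond\Box p \to \Box\Diamond p$ of $\mathsf{S4.2}$ is not in $\Lambda$.
It fails at a root below two final points when $p$ is false at just one of these two points and true elsewhere.

\begin{thm}\label{main}
Let $M$ be a model.
\begin{enumerate}
\item If $M$ is not maximal, then $\ValM(M) = \Sfour$.
\item If $M$ is not maximal, then $\Val(M) \subseteq \Lambda$.
\item If $M \models \neg\sigma \land \Box\Diamond\sigma$ for some $\Sigma_1$ sentence $\sigma$, then $\Val(M) = \Sfour$.
\item If $M$ is maximal, then each modal sentence $\Box\chi$ has a constant truth value on $\Cone(M)$, and $\ValM(M) = \Val(M) = \Sfive$.
\end{enumerate}
\end{thm}
\begin{proof}
For Clauses 1--3, fix a $\Sigma_1$ sentence $\sigma$ with $M \models \neg\sigma \land \Diamond\sigma$.
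In Clauses 1 and 2, it exists by Proposition \ref{poss}.1.
Let $(W,\preceq,r,\Vdash)$ be a finite Kripke model, $C$ a final cluster, and $e : C \to R$ a map with $e(c_0) = r$ for some $c_0 \in C$.
Take sentences $\lambda_w$ from Theorem \ref{switch}, and a dial on $C$ with $M \models \delta_{c_0}$.
For $N \in \Cone(M)$, put
\[
\ell(N) := \begin{cases}
w & \text{if } N \models \lambda_w,\\
e(c) & \text{if } N \models \neg\sigma \land \Diamond\sigma \land \delta_c,\\
c & \text{if } N \models \Box\neg\sigma \land \delta_c.
\end{cases}
\]

\begin{cl}
The map $\ell$ is a labeling.
\end{cl}
\begin{proof}
Exactly one case applies to each $N$, and $\ell(M) = r$.
In the first case, all models in $\Cone(N)$ satisfy $\sigma$, and Theorem \ref{switch}.2 applies.
In the second case, $\ell(N)$ lies below every world, and every world is a label in $\Cone(N)$ by Theorem \ref{switch}.3.
In the third case, all models in $\Cone(N)$ fall under the third case, and their labels exhaust $C$.
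\end{proof}

1. Let $\Sfour \nvdash A$.
Take a finite Kripke model with $r \nVdash A$, any final cluster $C$, and the map $e$ with constant value $r$.
Each condition $\ell(N) = w$ is expressed by a modal sentence.
So some interpretation matches $\ell$, and $A \notin \ValM(M)$.

\medskip

2. Let $A \notin \Lambda$.
Take an anchored Kripke model with $r \nVdash A$, together with its $C$ and $e$.
Since $c$ and $e(c)$ satisfy the same variables, the arithmetical interpretation
\[
f(p) :\equiv \bigvee_{w \Vdash p} \lambda_w \ \lor\ \Bigl(\neg\sigma \land \bigvee_{c \in C,\ c \Vdash p} \delta_c\Bigr)
\]
matches $\ell$.
Hence $A \notin \Val(M)$.

\medskip

3. We argue as in Clause 1.
Now $\Diamond\sigma$ holds throughout $\Cone(M)$, so every model of $\neg\sigma$ in $\Cone(M)$ has label $r$.
Therefore an arithmetical interpretation matches $\ell$.

\medskip

4. This is essentially Hamkins' argument.
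All models in $\Cone(M)$ have the same $\Sigma_1$ theory.
By Proposition \ref{poss}.1, $\Box\varphi$ is constant on $\Cone(M)$ for each $\LA$-sentence $\varphi$.
By induction, every modal sentence $\chi$ is equivalent on $\Cone(M)$ to an $\LA$-sentence, and so $\Box\chi$ is constant.
Thus $\Sfive \subseteq \ValM(M)$.
Conversely, a dial gives a labeling onto any finite cluster, and an arithmetical interpretation matches it.
So $\Val(M) \subseteq \Sfive$.
\end{proof}

\begin{cor}[The dichotomy]\label{dichotomy}
For every model $M$, the set $\ValM(M)$ is $\Sfour$ or $\Sfive$.
If $\Val(M)$ contains a logic properly extending $\Sfour$, then $\Val(M) = \Sfive$.
In particular, the only logics of the form $\Val(M)$ are $\Sfour$ and $\Sfive$.
\end{cor}

We can also characterize the models at the lower bound.

\begin{cor}[The models with exactly $\Sfour$]
$\Val(M) = \Sfour$ if and only if $M \models \neg\sigma \land \Box\Diamond\sigma$ for some $\Sigma_1$ sentence $\sigma$.
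\end{cor}
\begin{proof}
One direction is Theorem \ref{main}.3.
Suppose $\Val(M) = \Sfour$.
The formula $\Diamond p \land \Box\Diamond q \land \Box(q \to \Box\neg p)$ is satisfiable in a chain of two points.
So $M \models \Diamond\varphi \land \Box\Diamond\psi \land \Box(\psi \to \Box\neg\varphi)$ for some $\LA$-sentences $\varphi$ and $\psi$.
Take $j$ from Proposition \ref{poss}.3, and let $\sigma :\equiv \Rf_j(\varphi)$.
\end{proof}

\section{Intermediate sets of validities}\label{Inter}

In this section, we show that the bound $\Lambda$ is attained and that $\Val(M)$ takes infinitely many values.
We first record an invariance property.

\begin{prop}\label{inv}
Nonstandard models with the same $\Sigma_1$ theory and the same standard system satisfy the same modal sentences of the form $\Box\chi$.
\end{prop}
\begin{proof}
Choose $k \geq 1$ such that $\chi$ is built from $\Sigma_k$ sentences.
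Write $N \sim_i N'$ if $N$ and $N'$ are nonstandard, satisfy the same $\Sigma_i$ sentences, and, in the system of end extensions, have the same standard system.
We claim that if $N \sim_1 N'$ and $K \in \Cone(N)$, then $K \sim_k K'$ for some $K' \in \Cone(N')$.

For end extensions, apply Proposition \ref{poss}.2 to $N'$ and the set of $\Sigma_k$ and $\Pi_k$ sentences true in $K$, which is in $\SSy(K) = \SSy(N')$.
For arbitrary extensions, the atomic diagram of $N'$ is consistent with the theory of $K$, because $\Sigma(N') \subseteq \Sigma(K)$.

By the claim and induction, $\sim_k$ preserves all modal sentences built from $\Sigma_k$ sentences.
One more application of the claim shows that $\sim_1$ preserves $\Box\chi$.
\end{proof}

For $n \geq 1$, let
\[
\theta_n :\equiv p \land \Box\Bigl(p \to \bigvee_{i<n}\bigl(\Diamond q_i \land \Box(q_i \to \Box\neg p)\bigr)\Bigr).
\]
It says that $p$ holds and that, whenever $p$ holds, one of $n$ fixed ways of permanently falsifying $p$ is available.
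We have $\neg\theta_n \in \Sfive \setminus \Sfour$ and $\Sfour \vdash \theta_n \to \theta_{n+1}$.

\begin{thm}\label{thmI}
\leavevmode
\begin{enumerate}
\item For each $n \geq 1$, there is a countable model $M_n$ such that $\neg\theta_n \in \Val(M_n)$ and $\neg\theta_{n+1} \notin \Val(M_n)$.
\item There is a countable model $M^*$ such that $\Val(M^*) = \Lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $n \geq 1$.
A \emph{state} is a sequence $y = (y_0,\ldots,y_n)$ of numbers with $y_n \in \{0,1\}$.
We define primitive recursive functions $g$ and $\lv$, where $g(s)$ is a state or the symbol $*$.
The definition refers to the formula
\[
\mu(z) :\equiv \exists t\,\forall s \geq t\ (g(s) = z).
\]
Let $g(0) = *$ and $\lv(0) = \infty$.
A \emph{candidate} at stage $s$ is a pair $(j,z)$ such that $j \leq s$, $j < \lv(s)$, $z$ is a state with code at most $s$, and $\Rf(s,j,\mu(\dot z))$.

\paragraph{Procedure 1.}
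This is used while $g(s) = *$.
Every candidate is eligible.

\paragraph{Procedure 2.}
This is used when $g(s)$ is a state $y$.
A candidate $(j,z)$ is eligible if $z \neq y$ and the least $i$ with $z_i \neq y_i$ satisfies one of the following:
\begin{itemize}
\item $i < n$ and $j \leq y_i$;
\item $i = n$ and $z_n = 0$.
\end{itemize}

As before, the least eligible pair $(j,z)$, if there is one, causes the move $g(s+1) = z$ and $\lv(s+1) = j$.
Otherwise the values are kept.
In every model the moves stop, so $g$ has a final value.
For a standard sequence $t$, let $\rho_t$ be the $\Sigma_1$ sentence saying that some $g(s)$ is a state beginning with $t$.

\begin{cl}\label{gprop}
Let $N$ be a model and $z$ a standard state.
\begin{enumerate}
\item No move in $N$ has a standard level.
\item Let $t$ be a standard sequence of length at most $n$, or a standard state ending in $0$.
If $N \models \rho_t$, then the final value of $g$ in $N$ begins with $t$.
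\item Suppose that the final value of $g$ in $N$ is a state $y$, that $j \in \omega$, and that $y$, $j$, $z$ satisfy the condition in Procedure 2.
Then $N \models \neg\Rf_j(\mu(z))$.
\item $T + \mu(z)$ is consistent.
\end{enumerate}
\end{cl}
\begin{proof}
1. Otherwise the last move in $N$, say to $y$, has a standard level $j$.
Then $N \models \mu(y) \land \Rf_j(\mu(\dot y))$, contrary to reflection.

2. A move that changes the initial part $t$ first changes some entry $t_i$.
If $i<n$, its level is at most $t_i$, contrary to Clause 1.
If $i = n$, the move is not eligible.
So the assertion follows by induction in $N$.

3. Otherwise, by Clause 1, $(j,z)$ is eligible at all sufficiently large stages.

4. If $T \vdash \neg\mu(z)$, then the first move is made at a standard stage.
This contradicts Clause 1, since $T$ has a model.
\end{proof}

Let $Y$ be the set of sequences of positive integers of length at most $n$.
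We call those of length $n$ \emph{leaves}, and we write $tm$ for $t$ followed by $m$.
By recursion on $t \in Y$, choose a set $P_t$ of $\Sigma_1$ sentences which contains the sets chosen for the initial parts of $t$ and is maximal with the following property:
\[
T + P_t + \mu(y1) \text{ is consistent for every leaf } y \text{ extending } t.
\]
This is possible by Claim \ref{gprop}.4 and Zorn's lemma.

For each leaf $y$, let $U_y$ be a complete consistent extension of $T + P_y + \rho_y$, to be specified later.
Fix a nonprincipal ultrafilter $\mathcal{D}$ on the positive integers.
For the other $t \in Y$, define by downward recursion
\[
U_t := \{\varphi \mid \{m \mid \varphi \in U_{tm}\} \in \mathcal{D}\}.
\]
Each $U_t$ is a complete consistent extension of $T + P_t + \rho_t$.

\begin{cl}\label{block}
Suppose that $t \in Y$ is not a leaf.
Every $\Sigma_1$ sentence $\beta \notin P_t$ is inconsistent with $T + \Sigma(U_{tm})$ for all but finitely many $m$.
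Consequently, $\Sigma(U_t) = P_t$.
\end{cl}
\begin{proof}
By maximality, there are a leaf $y$ extending $t$, a conjunction $\pi$ of members of $P_t$, and $j \in \omega$ such that $T_j \vdash \pi \land \beta \to \neg\mu(y1)$.
Formalized $\Sigma_1$-completeness gives
\[
T \vdash \pi \land \beta \to \Rf_j(\mu(y1)).
\]
Let $i$ be the length of $t$, and let $m > \max(j,y_i)$.
In any model of $\rho_{tm}$, the final state begins with $tm$, and so it first differs from $y1$ at position $i$.
By Claim \ref{gprop}.3, $T + \rho_{tm} \vdash \neg\Rf_j(\mu(y1))$.
Hence $T + \pi + \rho_{tm} \vdash \neg\beta$, as required.
\end{proof}

By compactness, there is a countable nonstandard model $M$ of $U_\varnothing$ whose standard system contains every $U_t$.
Claim \ref{block} and Proposition \ref{poss}.2 yield the following for every non-leaf $t \in Y$ and every $m \geq 1$:
\begin{itemize}
\item[$(\dagger)$] Every end extension of $M$ satisfying $U_t$ has an end extension satisfying $U_{tm}$.
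\end{itemize}

\paragraph{Proof of Clause 1.}
Choose each $U_y$ to contain $\mu(y1)$, and let $M_n := M$.

\begin{cl}
$\neg\theta_{n+1} \notin \Val(M_n)$.
\end{cl}
\begin{proof}
Let $f(p)$ say that the final value of $g$ is a state with no zero entry.
For $i \leq n$, let $f(q_i)$ say that it is a state whose entry at position $i$ is $0$.
Since $f(p) \in U_y$ for every leaf $y$, we have $M_n \models f(p)$.

Let $N$ be any model of $f(p)$, with final state $y$.
Let $i<n$ be least such that $y_i$ is nonstandard, or let $i = n$ if there is no such position.
Put $t := (y_0,\ldots,y_{i-1})$, and let $z$ be the standard state consisting of $t$ followed by zeros.
By Claim \ref{gprop}.3, $N \models \neg\Rf_j(\mu(z))$ for all $j \in \omega$.
Hence $N \models \Diamond f(q_i)$.

If $N' \in \Cone(N)$ satisfies $f(q_i)$, then its final state begins with $t0$, by Claim \ref{gprop}.2.
The sentence $\rho_{t0}$ holds throughout $\Cone(N')$, so $N' \models \Box\neg f(p)$ by the same claim.
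Therefore $M_n \models f(\theta_{n+1})$.
\end{proof}

\begin{cl}
$\neg\theta_n \in \Val(M_n)$.
\end{cl}
\begin{proof}
Suppose that $M_n \models f(\theta_n)$ for an arithmetical interpretation $f$.
Write $\varphi$ for $f(p)$ and $\psi_i$ for $f(q_i)$.
We construct a chain of end extensions $M_n = N_0, N_1, \ldots, N_n$ such that $N_k$ satisfies $\varphi$ and $U_t$ for some $t$ of length $k$.

Given $N_k$, choose $i_k < n$ such that
\[
N_k \models \Diamond\psi_{i_k} \land \Box(\psi_{i_k} \to \Box\neg\varphi).
\]
Suppose $k<n$.
By Proposition \ref{poss}.3, $N_k \models \Box(\psi_{i_k} \to \beta)$ for some $\beta \equiv \Rf_j(\varphi)$.
By reflection $\beta$ is false in $N_k$, so $\beta \notin P_t$.
Since $\varphi \in U_t$, Claim \ref{block} gives an $m$ such that $\varphi \in U_{tm}$ and $\beta$ is inconsistent with $T + \Sigma(U_{tm})$.
Take $N_{k+1} \models U_{tm}$ by $(\dagger)$.
Then $N_{k+1} \models \Box\neg\psi_{i_k}$.

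It follows that $i_0,\ldots,i_n$ are $n+1$ distinct numbers below $n$, a contradiction.
\end{proof}

\paragraph{Proof of Clause 2.}
Let $n = 1$.
For each $m \geq 1$, extend $P_m \cup \{\rho_m\}$ to a maximal $T$-consistent set of $\Sigma_1$ sentences, and let $U_m$ be a completion of $T$ together with this set.
Then the models of $U_m$ are maximal.
Put $M^* := M$ and $P := P_\varnothing = \Sigma(M^*)$.

By Claim \ref{gprop}.2, the sentences $\rho_m$ are pairwise incompatible over $T$.
So $\rho_1$ is false in $M^*$, although it is consistent with $T + P$.
Thus $M^*$ is not maximal, and $\Val(M^*) \subseteq \Lambda$ by Theorem \ref{main}.2.

For the converse, suppose $M^* \not\models f(A)$ with $f$ arithmetical.
Let $\Phi$ be the set of subformulas of $A$, and put $\tp(N) := \{B \in \Phi \mid N \models f(B)\}$.
Call a subset of $\Phi$ \emph{initial} if it has the same members of the form $\Box B$ as $\tp(M^*)$.

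\begin{cl}\label{near}
There is a maximal model $K \in \Cone(M^*)$ such that:
\begin{enumerate}
\item $\tp(K)$ and $\tp(M^*)$ contain the same variables;
\item for every $N \in \Cone(K)$, there is $N' \in \Cone(M^*)$ such that $\tp(N')$ is initial and contains the same variables as $\tp(N)$.
\end{enumerate}
\end{cl}
\begin{proof}
For each set $V$ of variables of $A$, let $\chi_V$ be the $\LA$-sentence saying that, among the variables $p$ of $A$, $f(p)$ holds exactly for those in $V$.
Put
\[
X_V := P \cup \{\neg\beta \mid \beta \text{ is a } \Sigma_1 \text{ sentence not in } P\} \cup \{\chi_V\}.
\]
If $T + X_V$ is consistent, then Proposition \ref{poss}.2 gives an end extension $N'$ of $M^*$ satisfying $X_V$.
By Proposition \ref{inv}, $\tp(N')$ is initial.
If $T + X_V$ is inconsistent, then $T + P + \chi_V$ proves a finite disjunction of $\Sigma_1$ sentences outside $P$.
By Claim \ref{block}, $\chi_V$ is then inconsistent with $T + \Sigma(U_m)$ for all but finitely many $m$.

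There are finitely many $V$.
So we can choose $m$ such that $U_m$ contains the sentence $\chi_V$ true in $M^*$, and $T + \Sigma(U_m)$ refutes every $\chi_V$ of the second kind.
Take $K \models U_m$ by $(\dagger)$.
\end{proof}

Let $W$ be the disjoint union of
\[
W_0 := \{\tp(N) \mid N \in \Cone(M^*)\} \quad\text{and}\quad C := \{\tp(N) \mid N \in \Cone(K)\},
\]
and let $r := \tp(M^*) \in W_0$.
Put $x \preceq y$ in the following cases:
\begin{itemize}
\item $x,y \in W_0$, and every $\Box B \in x$ belongs to $y$;
\item $x \in W_0$ is initial and $y \in C$;
\item $x,y \in C$.
\end{itemize}
Every $\Box B \in r$ belongs to all members of $W$.
Hence $\preceq$ is a preorder with root $r$, its root cluster consists of the initial members of $W_0$, and $C$ is a final cluster.
Let $x \Vdash p$ if and only if $p \in x$.
By Claim \ref{near}, this Kripke model is anchored.

We check that $x \Vdash B \iff B \in x$ for $B \in \Phi$, by induction.
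If $\Box B \in x$ and $x \preceq y$, then $\Box B \in y$, and so $B \in y$.
For $x \in C$, this uses Theorem \ref{main}.4.
If $\Box B \notin x = \tp(N)$, then $B \notin \tp(N')$ for some $N' \in \Cone(N)$, and $\tp(N')$ lies above $x$ in the same part of $W$.
We conclude that $r \nVdash A$, and hence $A \notin \Lambda$.
\end{proof}

The last countermodel has at most $2^{|\Phi|+1}$ worlds, so $\Lambda$ is decidable.
Also, $\neg\theta_{n+1} \in \Val(M_k) \setminus \Val(M_n)$ whenever $k > n$.
We obtain the following corollary.

\begin{cor}[The intermediate values]\label{spectrum}
Infinitely many sets strictly between $\Sfour$ and $\Sfive$ are of the form $\Val(M)$.
None of them is closed under substitution.
The largest of them is the decidable set $\Lambda$.
\end{cor}

\section{Quantified modal sentences and $\mathsf{S4.2}$}\label{Quant}

In this section, all models are countable.
We allow quantifiers and $\Box$ to be nested freely, with $M \models \Box\chi(a)$ if and only if $N \models \chi(a)$ for all $N \in \Cone(M)$.
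Let $\ValQ(M)$ be the set of formulas valid at $M$ for all sentences of this language.
The truth of such sentences is invariant under isomorphism.

The standard cut is now defined by the formula $\Box\Con(T_x)$ (cf.~\cite{Ham}).
Standard numbers satisfy it by reflection.
For nonstandard $a$ and standard $j$, the formalized second incompleteness theorem for $T_j$ shows that $\neg\Rf_j(\neg\Con(T_{\dot a}))$ holds.
So $\neg\Con(T_a)$ is possible by Fact \ref{basic}.3.

Recall that a \emph{Scott set} is a Turing ideal containing a path through each of its infinite binary trees.
A real $b$ has \emph{PA degree over} $a$ if it computes a path through every infinite $a$-recursive binary tree.
Such a $b$ computes $a$.

\begin{fact}\label{scott}
\leavevmode
\begin{enumerate}
\item \textup{(Friedman; see \cite[Chapter 12]{Kaye})} Let $N$ and $N'$ be countable nonstandard models with $\Sigma(N) \subseteq \Sigma(N')$ and $\SSy(N) \subseteq \SSy(N')$.
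Then $N$ embeds into $N'$.
If the standard systems are equal, then $N$ embeds onto an initial segment of $N'$.
\item \textup{(Scott \cite{Scott}; see \cite{Kaye})} A countable Scott set containing a consistent theory $U \supseteq \PA$ is the standard system of a countable model of $U$.
\item \textup{(See \cite{Scott,Sim})} If $b$ has PA degree over $a$, then some Scott set contains $a$ and consists of $b$-recursive reals.
\item \textup{(Jockusch and Soare \cite{JS})} Given $a$ and a sequence of reals not recursive in $a$, some real of PA degree over $a$ computes no member of the sequence.
The construction is arithmetical in the given data.
\end{enumerate}
\end{fact}

\begin{thm}\label{thmQ}
\leavevmode
\begin{enumerate}
\item In the system of end extensions, $\ValQ(M)$ is $\Sfive$ if $M$ is maximal, and $\Sfour$ otherwise.
\item In the system of arbitrary extensions, there is a model $M$ with $\ValQ(M) = \mathsf{S4.2}$.
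\end{enumerate}
\end{thm}
\begin{proof}
A maximal model is nonstandard: if $\mathbb{N} \models T$, then $\neg\Con(T)$ is false and possible in $\mathbb{N}$.

\medskip

1. We have $\Sfour \subseteq \ValQ(M) \subseteq \ValM(M)$.
By Theorem \ref{main}, it suffices to prove $\Sfive \subseteq \ValQ(M)$ for maximal $M$.
Any $N,N' \in \Cone(M)$ have the same $\Sigma_1$ theory and the same standard system.
By Fact \ref{scott}.1, $N$ has an end extension isomorphic to $N'$.
So every sentence $\Box\chi$ is constant on $\Cone(M)$.

\medskip

2. Build a maximal $T$-consistent set $P$ of $\Sigma_1$ sentences by running through these sentences in order.
Then $P$ is arithmetical, and the Henkin construction gives a model $M$ of $T + P$ with an arithmetical elementary diagram.
All models in $\Cone(M)$ have $\Sigma_1$ theory $P$.
By Fact \ref{scott}.1 and \ref{scott}.2, any two of them embed into a common model.
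Hence $\mathsf{S4.2} \subseteq \ValQ(M)$.

Let $\mathsf{S4.2} \nvdash A$, and take a finite Kripke model with $r \nVdash A$ and only one final cluster $F$.
Let $Y$ be the finite tree of strictly increasing sequences of clusters starting with the root cluster.
We embed $Y$ into the Turing degrees; labelings of degrees by trees are used similarly in \cite{Kuy}.

List the nodes of $Y$ with parents before children.
We choose arithmetical reals $a_t$ in this order, and we write $I_t$ for the set of $a_t$-recursive reals.
For the root, let $a_t$ be the elementary diagram of $M$, so that $\SSy(M) \subseteq I_t$.
For a node $t$ with parent $t^-$, use Fact \ref{scott}.4 to choose $a_t$ of PA degree over $a_{t^-}$ such that $I_t \cap I_u \subseteq I_{t^-}$ for all earlier nodes $u$.
By induction along the list,
\[
I_t \cap I_u = I_{t \wedge u} \quad\text{for all } t,u \in Y,
\]
where $t \wedge u$ is the longest common initial part.

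For $N \in \Cone(M)$, let $t(N)$ be the least node $t$ with $\SSy(N) \subseteq I_t$, if there is any such node.
Let $C(N)$ be the last cluster of $t(N)$, or $F$ if $t(N)$ is undefined.
Fix a dial on each cluster, and let $\ell(N)$ be the value in $N$ of the dial on $C(N)$.
We index the dial on the root cluster so that $\ell(M) = r$.

\begin{cl}
The map $\ell$ is a labeling.
\end{cl}
\begin{proof}
Standard systems grow under extensions.
So $\ell(N) \preceq \ell(N')$ for all $N' \in \Cone(N)$.
End extensions preserve standard systems and can set a dial to any value.
It therefore suffices to reach each cluster $D$ strictly above $C(N)$.

In this situation $t := t(N)$ is defined.
Let $u$ be $t$ followed by $D$.
By Fact \ref{scott}.3, there is a Scott set $S$ with $I_t \subseteq S \subseteq I_u$.
We have $S \neq I_t$, since some infinite $a_t$-recursive binary tree has no $a_t$-recursive path.
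Since $P \in \SSy(N) \subseteq S$, Fact \ref{scott}.2 and \ref{scott}.1 give $N' \in \Cone(N)$ with $\SSy(N') = S$.
Then $t(N') = u$, and so $C(N') = D$.
\end{proof}

The standard cut is definable and each $a_t$ is arithmetical.
So each condition $\SSy(N) \subseteq I_t$ is expressed by a quantified modal sentence.
Thus an interpretation by such sentences matches $\ell$, and $A \notin \ValQ(M)$.
\end{proof}

\section{The dichotomy for models of set theory}\label{Sets}

In this section, a model is a countable model of $\ZFC$.
A model $N$ is accessible from $M$ if it is a \emph{top extension} of $M$, that is, if $M \subseteq N$ and the two models have the same $V_\alpha$ for every ordinal $\alpha$ of $M$.
We define $\Val(M)$ and $\ValM(M)$ as before, starting from sentences of set theory.
The $\Sigma_2$ formulas are, up to equivalence, those of the form $\exists\alpha\,(V_\alpha \models \psi)$, and so top extensions preserve them.

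\begin{fact}[Hamkins and Woodin \cite{HW}]\label{ufs}
There is a $\Sigma_2$ formula $\upsilon(x)$ which provably in $\ZFC$ defines a finite set and has the following property.
If it defines $y$ in a model $M$, and $z \supseteq y$ is a finite set of $M$, then it defines $z$ in some top extension of $M$.
\end{fact}

\begin{thm}\label{thmZ}
If some $\Sigma_2$ sentence is false and possible in $M$, then $\ValM(M) = \Sfour$.
Otherwise, $\ValM(M) = \Val(M) = \Sfive$.
\end{thm}
\begin{proof}
We distinguish two cases.

\paragraph{Case 1.} $M$ is $\omega$-standard.
Here the argument of \cite{HW} needs no parameters.
Let $(W,\preceq,r,\Vdash)$ be a finite Kripke model with $W \subseteq \omega$.
Choose $k \in \omega$ such that no pair $(i,w) \in \omega \times W$ with $i \geq k$ satisfies $\upsilon$ in $M$.
In $N \in \Cone(M)$, list the pairs of this kind that satisfy $\upsilon$, ordered by the least $V_\alpha$ witnessing this, with ties broken lexicographically.
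Start at $r$ and run through the list, passing to $w$ at the entry $(i,w)$ if the current world is $\preceq w$.
Let $\ell(N)$ be the last world.

Top extensions only append entries to the list, and by Fact \ref{ufs} any single new entry can be appended.
So $\ell$ is a first-order definable labeling, and $\Val(M) = \ValM(M) = \Sfour$.
The $\Sigma_2$ sentence $\upsilon((k,r))$ is false and possible in $M$.

\paragraph{Case 2.} $M$ is $\omega$-nonstandard.
Let $\ZFC_j$ consist of the first $j$ axioms of $\ZFC$ and a fixed finite fragment that develops the cumulative hierarchy.
Let $\Rf(\alpha,j,\varphi)$ say that, for some $\gamma \leq \alpha$, the collapse $\mathrm{Coll}(\omega,V_\gamma)$ forces that no countable structure satisfying $\ZFC_j + \varphi$ has a level of its cumulative hierarchy isomorphic to the ground model's $V_\gamma$.
This depends only on $V_{\alpha+\omega+\omega}$.
So it is absolute under top extensions, and $\Rf_j(\varphi) :\equiv \exists\alpha\,\Rf(\alpha,j,\varphi)$ is $\Sigma_2$.
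The next claim is also due to Hamkins and Woodin, and we include its proof.

\begin{cl}\label{possZ}
Let $N \in \Cone(M)$, and let $\varphi$ be a sentence of set theory.
Then $N \models \Diamond\varphi$ if and only if $N \models \neg\Rf_j(\varphi)$ for all $j \in \omega$.
\end{cl}
\begin{proof}
By the reflection theorem, $\ZFC \vdash \varphi \to \neg\Rf_j(\varphi)$ for standard $j$.
Since $\Rf_j(\varphi)$ is preserved upwards, the `only if' part follows.

Conversely, overspill gives a nonstandard $j$ with $N \models \neg\Rf_j(\varphi)$.
By the Keisler--Morley theorem \cite{KM}, $N$ has a countable proper elementary top extension $N^+$.
Take an ordinal $\gamma \in N^+ \setminus N$.
Some generic extension of $N^+$ contains a structure satisfying $\ZFC_j + \varphi$ with a level isomorphic to $V_\gamma^{N^+}$.
Viewed externally, it is a model of $\ZFC + \varphi$, and a copy of it is a top extension of $N$.
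\end{proof}

Given a sentence $\sigma \equiv \exists\alpha\,(V_\alpha \models \psi)$, run the construction of Theorem \ref{switch} along the ordinals with the present formula $\Rf$.
Procedure 2 is used from the least $\alpha$ with $V_\alpha \models \psi$ on, and the sentences $\lambda_w$ are obtained by the diagonal lemma.
Levels are still natural numbers, so $\ZFC$ proves that there are only finitely many moves.
At limit stages we take the eventual values.
The values at the stages of a model are unchanged in its top extensions.

The proof of Theorem \ref{switch} uses only this absoluteness, reflection, and the characterization of $\Diamond$ by $\Rf_j$, which is now Claim \ref{possZ}.
Hence its conclusions hold on $\Cone(M)$.
The proofs of Clauses 1 and 4 of Theorem \ref{main} then apply with $\Sigma_2$ in place of $\Sigma_1$.
\end{proof}

\section{Concluding remarks}

We have shown that the sentential validities of a model of arithmetic never form a logic strictly between $\Sfour$ and $\Sfive$ (Corollary \ref{dichotomy}), and likewise for top extensions of countable models of set theory (Theorem \ref{thmZ}).
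The reason is that the switch between two procedures can be tied to any existential event that has not yet happened but still can.
Intermediate values arise when closure under substitution is dropped (Corollary \ref{spectrum}), or when the language can describe a growing standard system (Theorem \ref{thmQ}.2).

Some finer questions remain.
We have not listed all the intermediate sets $\Val(M)$, and we do not know whether there are uncountably many.
For quantified modal sentences, we treated only countable models.
We also do not know whether $\mathsf{S4.3}$ is of the form $\ValQ(M)$ in the system of arbitrary extensions.

\end{document}
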